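\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Coefficient majorants on the polydisc]{Coefficient majorants for the polydisc algebra in four and more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kislyakov, every square summable family is dominated by the Taylor coefficients of a function in the disc or bidisc algebra. The corresponding question in more variables is a long-standing problem, and we give a partial answer. On the polydisc of dimension four, every family in $\ell^p$ with $p<3/2$ has such a majorant. In dimension $d\ge3$ the same holds for $p<(d-1)/(d-2)$, so that every multiplier from $A(\D^d)$ to $\ell^1$ belongs to $\ell^q$ for all $q>d-1$. We do not reach $p=2$.

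The proof transfers the problem to Hardy martingales with $d$ parameters. A moment estimate for representing measures reduces it to bounds for partial sums of codimension two. In four variables we obtain these bounds from explicit analytic corrections which interfere only weakly with each other.
\end{abstract}

\maketitle

\section{Introduction}

In 1977, K. de Leeuw, J.-P. Kahane and Y. Katznelson \cite{dLKK} proved that every square summable sequence is dominated in modulus by the Fourier coefficients of a continuous function. Thus continuity puts no restriction on the size of the coefficients beyond Parseval's identity. F. Nazarov \cite{Na} later derived a much more general statement from Bang's solution of the plank problem. The question becomes harder when the function is required to be analytic, because analytic functions cannot simply be truncated. S.V. Kislyakov \cite{Ki81} overcame this difficulty for the disc and for the bidisc. Further results were obtained by J. Bourgain \cite{Bo85} for the bidisc and by Kislyakov \cite{Ki88} for other spectra.

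It is natural to ask whether the same theorem holds for the polydisc algebra $A(\D^d)$ in every dimension. In two variables, one variable can be handled by the weak type $(1,1)$ of the Riesz projection and the other by outer functions, which leaves no tool for a third. For general $d$, Kislyakov \cite[Theorem 6]{Ki81} showed that a multiplier $(m_\alpha)$ from $A(\D^d)$ to $\ell^1$ satisfies
\[\sum_{\alpha\in[0,n]^d}|m_\alpha|^2=O(\log n).\]
A. Defant, M. Masty{\l}o and A. P\'erez-Hern\'andez \cite{DMP} extended this estimate and deduced it from the Kahane-Salem-Zygmund inequality. Since it depends on the degree, it says nothing about families with very sparse support. We know of no published result that provides majorants for all of $\ell^p$, for some $p>1$, when $d\geq3$.

Here we construct such majorants for $p<(d-1)/(d-2)$. This falls short of a solution of the problem, which asks for $p=2$. Most of the work concerns four variables, where the range is $p<3/2$; the higher even dimensions depend on this case.

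We replace the lacunary scales in each variable by independent circle variables. This leads to Hardy martingales, in the sense of D.J.H. Garling \cite{Ga}, with $d$ parameters. Passing between lacunary spectra and martingales by means of Riesz products is a classical device, which goes back to Y. Meyer \cite{Me} (see also \cite[Section 6]{Mu}), and multi-indexed martingales were applied to polydisc algebras by Bourgain \cite{Bo84}. In place of outer functions we use the duality between pluriharmonic majorants and representing measures, familiar from the work of G. Lumer \cite{Lu}. We show that a martingale can be truncated analytically as soon as its sums over boxes of codimension two are under control. With three parameters these boxes are segments, and a stopping time controls them. With four parameters they fill six families of planes. Estimating the sparse planes by the triangle inequality and treating the crowded ones separately would give only $p<4/3$. We instead truncate the crowded planes of all six families simultaneously. The correction made in one plane is also felt in the planes that cross it. However, its mixed differences are inversely proportional to the level of truncation, and this gain yields the exponent $3/2$.

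Section 2 introduces the martingale model and states the main result (Theorem \ref{main}) together with its martingale form (Theorem \ref{model}). Section 3 derives the first from the second. Section 4 is devoted to representing measures and analytic truncation. The four-parameter construction occupies Section 5, and the pieces are assembled in Section 6.

\section{Definitions and main results}

\subsection{The polydisc algebra}

The algebra $A(\D^d)$ consists of the continuous functions on $\T^d$ whose Fourier coefficients $\hat f(\alpha)$ vanish outside $\N_0^d$. A family $(m_\alpha)_{\alpha\in\N_0^d}$ is a multiplier from $A(\D^d)$ to $\ell^1$ if $\sum_\alpha|m_\alpha\hat f(\alpha)|<\infty$ for every $f\in A(\D^d)$. For $d\geq3$ we put
\[\beta_d=\frac{d-2}{d-1}.\]

\begin{theorem}\label{main}
Let $d\ge3$ and $1\le p<(d-1)/(d-2)$. For every $a\in\ell^p(\N_0^d)$ there is $f\in A(\D^d)$ such that
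\[|\hat f(\alpha)|\ge|a_\alpha|\quad\text{for all }\alpha\in\N_0^d,\qquad \|f\|_\infty\le C_{d,p}\|a\|_p.\]
In particular, this holds on $\D^4$ for every $p<3/2$.
\end{theorem}

A multiplier therefore satisfies $\sum|m_\alpha a_\alpha|<\infty$ for all such $a$, which gives the following.

\begin{corollary}
For $d\geq 3$, every multiplier from $A(\D^d)$ to $\ell^1$ belongs to $\ell^q$ for all $q>d-1$.
\end{corollary}

\subsection{The martingale model}

Throughout, $N$ is a large power of $2$ and $[N]=\{1,\dots,N\}$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$, uniformly in all data other than the dimension. We write $X\lesssim Y$ for $X\le C(\log N)^CY$, with $C$ depending only on $d$.

Given finite sets $X_{j,k}$, let
\[\Omega=\prod_{j\in[d]}\prod_{k\in[N]}(X_{j,k}\times\T).\]
Points of $\Omega$ are written $(x,z)$, and $(x_{j,k},z_{j,k})$ is the variable of \emph{direction} $j$ and \emph{level} $k$. With $dz$ denoting normalized Haar measure, we set
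\[\|f\|_*=\max_x\Big(\int|f(x,z)|^2\,dz\Big)^{1/2}.\]

A \emph{box} is a product $R=R_1\times\dots\times R_d\subset[N]^d$ of intervals of integers. It is \emph{thin in direction $j$} if $|R_j|=1$, and \emph{doubly thin} if it is thin in at least two directions. A function on $\Omega$ \emph{lives below} $R$ if, in each direction $j$, it depends only on the levels $k\le\max R_j$.

A continuous function $f$ is \emph{$j$-analytic on $R$} if $f=\sum_{k\in R_j}f_k$, where $f_k$ does not depend on the levels above $k$ in direction $j$ and belongs to $H_0^\infty(\T)$ as a function of $z_{j,k}$. This property is preserved under products. It is also preserved under multiplication by continuous functions which, in direction $j$, depend only on levels below $\min R_j$. For $D\subset[d]$, let $\cA_D(R)$ be the closed algebra of continuous functions that live below $R$ and are $j$-analytic on $R$ for every $j\in D$. It increases with $R$ and decreases with $D$. We abbreviate $\cA=\cA_{[d]}([N]^d)$.

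A \emph{block} at $t\in[N]^d$ is a bounded Borel function that lives below $\{t\}$ and belongs to $H_0^\infty(\T)$ in each variable $z_{j,t_j}$ separately. It is \emph{linear} if it equals $z_t:=z_{1,t_1}\cdots z_{d,t_d}$ times a continuous function that does not depend on these $d$ variables. If $h=\sum_th_t$ is a sum of blocks, we write $h_Q=\sum_{t\in Q}h_t$.

\subsection{Representing measures}

For $D\ne\emptyset$, let $\cM_D(R)$ be the set of probability measures on $\Omega$ that annihilate $\cA_D(R)$. It contains all the measures $\delta_x\otimes dz$. We need a standard duality lemma.

\begin{lemma}\label{HB}
Let $\varphi\ge0$ be continuous and live below $R$. If $\int\varphi\,d\nu<c$ for all $\nu\in\cM_D(R)$, then there is $\Phi\in c+\cA_D(R)$ with $\re\Phi>\varphi$.
\end{lemma}

\begin{proof}
Otherwise $c-\varphi+\re\cA_D(R)$ misses the open cone of strictly positive continuous functions living below $R$. The Hahn-Banach theorem then gives a probability measure $\nu$ that annihilates $\cA_D(R)$ and satisfies $\int(c-\varphi)\,d\nu\le0$.
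\end{proof}

Suppose that $\Phi\in c+\cA_D(R)$ has positive real part and that $g$ is holomorphic in the right half-plane. By polynomial approximation, $g(\Phi)\in g(c)+\cA_D(R)$. The function $\zeta=\Phi/(1+\Phi)$ satisfies $|\zeta|^2\le\re\zeta$, so for $c>0$ we get
\begin{equation}\label{close}
\Big\|1-\frac1{1+\Phi}\Big\|_*^2\le c.
\end{equation}

We can now state the martingale form of the main result. Let $S\subset[N]^d$ with $|S|\le N$, and let
\begin{equation}\label{source}
F=\sum_{t\in S}F_t,\qquad F_t=\xi_t(x_{1,t_1},\dots,x_{d,t_d})\,z_t,\qquad|\xi_t|\le1.
\end{equation}

\begin{theorem}\label{model}
Let $d\ge3$, $\eps>0$ and $N\ge N_0(d,\eps)$. For every $F$ as in \eqref{source} there is $f\in\cA$ such that
\[\|f\|_\infty\le N^\eps|S|^{\beta_d},\qquad\|f-F\|_*\le N^{-1/\eps}.\]
\end{theorem}

\section{Reduction to Theorem \ref{model}}

In this section we assume Theorem \ref{model} and deduce Theorem \ref{main}. We begin with indicator functions.

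\begin{proposition}\label{sets}
Let $d\geq3$ and $\eps>0$. For every finite $\Lambda\subset\N_0^d$ there is an analytic polynomial $g$ such that
\[\|g\|_\infty\le C_{d,\eps}|\Lambda|^{\beta_d+\eps},\qquad\big||\hat g(\alpha)|-1_\Lambda(\alpha)\big|\le\tfrac1{10}\quad\text{for all }\alpha.\]
\end{proposition}

\begin{proof}
We may assume that $\eps\le1/2$ and that $|\Lambda|$ is large. Choose $N$ with $|\Lambda|\le N<2|\Lambda|$. We translate $\Lambda$ by $(1,\dots,1)$; the polynomial that we construct has strictly positive frequencies in each variable, so the translation can be undone.

Divide the positive integers into the bands $\N\cap[(5/4)^l,(5/4)^{l+1})$. Split $\Lambda$ according to the residues of $l$ modulo $9$ in each coordinate, and then according to the number of its points in each product of $d$ bands. This gives $O(\log N)$ parts $\Lambda'$ of the following form. In direction $j$, the bands met by $\Lambda'$ have smallest elements $\lambda_{j,1}<\lambda_{j,2}<\cdots$, with $\lambda_{j,k+1}\ge5\lambda_{j,k}$. The $k$-th band lies in $[\lambda_{j,k},\lambda_{j,k}+m_{j,k}]$, where $m_{j,k}=\lfloor\lambda_{j,k}/4\rfloor$. The products of bands met by $\Lambda'$ are indexed by a set $S\subset[N]^d$, and the corresponding subsets $\Lambda_t\subset\Lambda'$ all have between $c$ and $2c$ elements, for some $c\ge1$.

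Fix one such part. Let $X_{j,k}$ be the group of roots of unity of order $3m_{j,k}+1$, and let
\[K_m(v)=\sum_{|o|\le2m}\kappa_m(o)v^o,\qquad\kappa_m(o)=1-\frac{|o|}{2m+1},\]
be the Fej\'er kernel. For $\rho\in\T^{dN}$ and $v\in\T^d$ define
\[T_\rho f(v)=\int_\Omega f(x,z)\prod_{j,k}K_{m_{j,k}}(v_j\bar x_{j,k})\Big(1+\re\big(\bar\rho_{j,k}\,z_{j,k}\,\bar v_j^{\,\lambda_{j,k}}\big)\Big)\,dx\,dz,\]
where $dx$ is the uniform probability measure. For levels that correspond to no band, $X_{j,k}$ is a point and the factor is $1$. Each factor is a probability density in $(x_{j,k},z_{j,k})$, so $\|T_\rho f\|_\infty\le\|f\|_\infty$. Jensen's inequality gives
\begin{equation}\label{jensen}
\int\|T_\rho f\|_{L^2(\T^d)}^2\,d\rho\le\iint|f|^2\,d\pi(x)\,dz
\end{equation}
for a probability measure $\pi$ that does not depend on $f$.

Let $f\in\cA$, and consider a term $f_k$ of its decomposition in direction $j$. The levels above $k$ integrate to $1$, and integration in $z_{j,k}$ produces the factor $v_j^{\lambda_{j,k}}$. The remaining factors shift the frequency of $v_j$ by at most
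\[\tfrac12\lambda_{j,k}+\tfrac32\sum_{l<k}\lambda_{j,l}\le\tfrac78\lambda_{j,k}.\]
Hence $T_\rho f$ is a polynomial with strictly positive frequencies in each variable.

For signs $\epsilon_\alpha=\pm1$ put
\[p_t(x)=\sum_{\alpha\in\Lambda_t}\epsilon_\alpha\prod_{j}\frac{x_{j,t_j}^{\,\alpha_j-\lambda_{j,t_j}}}{\kappa_{m_{j,t_j}}(\alpha_j-\lambda_{j,t_j})},\qquad F^0=\sum_{t\in S}p_tz_t.\]
Then $2^dT_\rho F^0=\sum_t\rho_{1,t_1}\cdots\rho_{d,t_d}\sum_{\alpha\in\Lambda_t}\epsilon_\alpha v^\alpha$, which has unimodular coefficients on $\Lambda'$. Let $H=\sqrt c\log N$, and define $F$ by \eqref{source} with $\xi_t=H^{-1}p_t1_{\{|p_t|\le H\}}$. Each denominator in $p_t$ is at least $1/2$. For random signs and fixed $x$, Hoeffding's inequality therefore shows that $|p_t(x)|>H$ with negligible probability. So we can fix the signs in such a way that $\iint|F^0-HF|^2\,d\pi\,dz\le N^{-2}$.

Take $f$ from Theorem \ref{model}. By \eqref{jensen}, for some $\rho$ the polynomial $2^dHT_\rho f$ lies within $O(1/N)$ of $2^dT_\rho F^0$ in $L^2$. As $|S|\le|\Lambda|/c$ and $\beta_d\ge1/2$, its supremum norm is at most $2^dN^\eps(\log N)|\Lambda|^{\beta_d}$. It remains to add up the $O(\log N)$ parts and rename $\eps$.
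\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\|a\|_p=1$, and choose $\eps$ with $p(\beta_d+\eps)<1$. For $i\geq0$, the set $\Lambda_i=\{\alpha:2^{-i-1}<|a_\alpha|\le2^{-i}\}$ has at most $2^{p(i+1)}$ elements. Starting from $f_{-1}=0$, put $f_i=f_{i-1}+5\cdot2^{-i}g_i$, where $g_i$ is given by Proposition \ref{sets} for the set
\[\{\alpha\in\Lambda_i:|\hat f_{i-1}(\alpha)|<2\cdot2^{-i}\}.\]
The sequence $f_i$ converges uniformly to some $f$ with $\|f\|_\infty\le C_{d,p}$. For every $\alpha\in\Lambda_i$ we have $|\hat f_i(\alpha)|\ge\frac32\,2^{-i}$, and the later steps change this coefficient by at most $\frac12\,2^{-i}$ in total.
\end{proof}

\section{Analytic truncation}

In this section $h$ is a sum of linear blocks, and $\mu$ is a strictly positive measure on $[N]^d$ with total mass $|\mu|$. Our aim is the following statement.

\begin{proposition}\label{trunc}
Let $d\ge3$, $\eps>0$ and $N\ge N_0(d,\eps)$. Suppose that
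\begin{equation}\label{thin}
\|h_Q\|_\infty\le\mu(Q)^{1/2}\quad\text{for every doubly thin box }Q.
\end{equation}
Then there is $f\in\cA$ with $\|f\|_\infty\le N^\eps|\mu|^{1/2}$ and $\|f-h\|_*\le N^{-1/\eps}|\mu|^{1/2}$.
\end{proposition}

For the moment we assume only the crude consequence
\begin{equation}\label{crude}
\|h_Q\|_\infty\le N^d\mu(Q)^{1/2}\quad\text{for every box }Q.
\end{equation}
Let $R$ be a box, $\emptyset\ne D\subset[d]$, $0<\eta\le1/(10d)$ and $b>0$. An \emph{$(\eta,b)$-system} on $(R,D)$ assigns to every $j\in D$ and every box $Q\subset R$ with $Q_j=\{k\}$ a function $\psi_{j,Q}$ with these properties:
\begin{enumerate}[(i)]
\item $\psi_{j,Q}\in\C+\cA_{D\setminus\{j\}}(Q)$, and it does not depend on $z_{j,k}$;
\item its values lie in the closed sector $|\arg\zeta|\le\eta$, the origin included;
\item $|h_Q|\le\mu(Q)^{1/2}$ at every point where $|\psi_{j,Q}|<N^b$.
\end{enumerate}
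Such a system restricts to one on $(R',D')$ whenever $R'\subset R$ and $\emptyset\neq D'\subset D$.

For $0\le k\le N$, let $\Psi_j(k)$ be the sum of the $\psi_{j,Q}$ with $Q_j=\{l\}$, $l\le k$. Put $G_j(k)=(1+\Psi_j(k))^{-1}$ and $G_j(N+1)=0$. For $u\in\{0,\dots,N\}^D$ define
\[w(u)=\prod_{j\in D}\big(G_j(u_j)-G_j(u_j+1)\big),\qquad Q^u=\{t\in Q:t_j\le u_j\text{ for all }j\in D\}.\]
The weights $w(u)$ play the role of the distribution of a stopping point. By (ii), for $k<N$,
\[|G_j(k)-G_j(k+1)|\le\frac{2}{1+\re\Psi_j(k)}-\frac2{1+\re\Psi_j(k+1)},\]
and each factor of $w(u)$ has argument at most $3\eta$ in modulus. Consequently
\begin{equation}\label{weights}
\sum_u|w(u)|\le3^d,\qquad|w(u)|\le\frac{C}{|\Psi_j(u_j)|},\qquad\big|w(u)-|w(u)|\big|\le3d\eta\,|w(u)|.
\end{equation}
Summation by parts gives, for $Q\subset R$,
\begin{equation}\label{abel}
\sum_uw(u)h_{Q^u}=\sum_{t\in Q}h_t\prod_{j\in D}G_j(t_j).
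\end{equation}
This function belongs to $\cA_D(R)$. Indeed, $h_tG_j(t_j)$ is $j$-analytic by (i), and each $G_i(t_i)$ with $i\ne j$ is a constant plus a $j$-analytic function.

\begin{lemma}\label{moment}
For every even $p\ge2$ and $\eps>0$ there are $\eta,b,C>0$, depending only on $d,p,\eps$, such that for every $(\eta,b)$-system on $(R,D)$ and every $\nu\in\cM_D(R)$,
\[\sum_u\int|w(u)|\,|h_{R^u}|^p\,d\nu\le CN^{\eps p}\mu(R)^{p/2}.\]
\end{lemma}

\begin{proof}
We argue by induction on $|D|$, for all $p$ and $\eps$ at once. We are free to decrease $\eta$ and to increase $b$. Put $b_0=d(p+1)$ and take $b\ge b_0$. Let $\sigma$ be the measure $|w(u)|\,d\nu$ on pairs $(u,\omega)$, $\omega\in\Omega$, and regard $\tilde h_Q=h_{Q^u}(\omega)$ as a function of the pair. By \eqref{weights}, $\sigma$ has mass at most $3^d$, and the set
\[E=\{(u,\omega):|\Psi_j(u_j)|\ge N^{b_0}/2\text{ for some }j\in D\}\]
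has $\sigma(E)\le CN^{-dp}$.

Fix a large integer $M$. For $r\in\N_0^D$, let $\Theta(r)$ be the maximum of $\|\tilde h_Q\|_{L^p(\sigma)}\mu(Q)^{-1/2}$ over the boxes $Q\subset R$ with $|Q_j|\le M^{r_j}$ for all $j\in D$. If some $r_j=0$, then $|\tilde h_Q|\le\mu(Q)^{1/2}$ off $E$, by (iii). Together with \eqref{crude}, this gives $\Theta(r)\le C$.

Now let all $r_j\ge1$, and write $\Theta=\Theta(r)$ and $\Theta'=\max_j\Theta(r-e_j)$. Take a box $Q$ as in the definition of $\Theta$. Cut each side $Q_j$, $j\in D$, into at most $M$ consecutive intervals of length at most $M^{r_j-1}$. This cuts $Q$ into pieces, and $|\tilde h_Q|^p$ becomes a sum of at most $M^{dp}$ products
\[H=\prod_{i\le p/2}\tilde h_{Q^i}\prod_{i>p/2}\overline{\tilde h_{Q^i}},\]
indexed by $p$-tuples of pieces. We call a direction $j\in D$ \emph{tied} if the highest of the intervals $Q_j^1,\dots,Q_j^p$ occurs at least twice. If it occurs only for the index $i$, we say that $i$ \emph{leads} in direction $j$. There are three kinds of tuples.

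\smallskip
\emph{Tuples with a tied direction.} By inclusion and exclusion it is enough to estimate, for $\emptyset\ne J\subset D$, the sum over the tuples that are tied in all directions of $J$. For $j\in J$, fix the set $I_j\subset[p]$ of indices at which the highest interval occurs, so that $|I_j|\ge2$. The number of choices depends only on $p$ and $d$. If we also fix the positions $k=(k_j)_{j\in J}$ of the highest intervals, the sum factors into a single product of the form $H$, with boxes $Q^i(k)$. For $j\in J$, the $j$-th side of $Q^i(k)$ is the $k_j$-th interval if $i\in I_j$, and the union of the earlier intervals otherwise. The other sides are those of $Q$. At least two of these boxes have a short side, so by H\"older's inequality
\[\int|H|\,d\sigma\le\Theta'^{\,2}\,\Theta^{p-2}\prod_i\mu(Q^i(k))^{1/2}.\]
Let $J_i=\{j\in J:i\in I_j\}$. Passing to marginals of $\mu$ on $Q$, we have $\mu(Q^i(k))^{1/2}\le g_i(k_{J_i})$, where $\|g_i\|_{\ell^2}=\mu(Q)^{1/2}$. Every $j\in J$ lies in at least two of the sets $J_i$, and therefore
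\[\sum_k\prod_ig_i(k_{J_i})\le\prod_i\|g_i\|_{\ell^2}.\]
This case of Finner's inequality \cite{Fi} follows by summing over one variable at a time with the Cauchy-Schwarz inequality. Hence the tuples of the first kind contribute at most $C_1\Theta'^{\,2}\Theta^{p-2}\mu(Q)^{p/2}$, where $C_1$ depends only on $p$ and $d$.

\smallskip
\emph{Tuples in which one index $i$ leads in every direction.} After conjugating, we may assume $i\le p/2$. If $(Q^i)^u\ne\emptyset$, then $(Q^l)^u=Q^l$ for all $l\ne i$. Thus $H=g\,h_{(Q^i)^u}$, where $g$ does not depend on $u$ and, in each direction $j\in D$, depends only on levels below $Q^i_j$. The argument given after \eqref{abel} shows that $\sum_uw(u)H\in\cA_D(R)$, so this sum has $\nu$-integral zero. By \eqref{weights},
\[\Big|\int H\,d\sigma\Big|\le3d\eta\int|H|\,d\sigma\le3d\eta\,\Theta'^{\,p}\mu(Q)^{p/2}.\]

\smallskip
\emph{Tuples without ties and with several leading indices.} These do not occur if $|D|=1$. The sets $D_i$ of directions in which the leading indices $i$ lead form a partition of $D$ into proper subsets. We show that the leading factors are almost never large together.

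For a box $Q'\subset R$ and $\emptyset\neq D'\subsetneq D$, let $\Psi_j'$ and $G_j'$ refer to the system restricted to $(Q',D')$, and let
\[Z(Q',D')=\big\{\omega:|h_{Q'}|\ge N^\eps\mu(Q')^{1/2},\ |\Psi_j'(N)|\le N^{b_0}\text{ for all }j\in D'\big\}.\]
Apply the induction hypothesis to $(Q',D')$ with $\eps/2$ and a large even exponent $p'$, and keep only the term $u=(N,\dots,N)$. It shows that
\[\varphi=|h_{Q'}|^{p'}\mu(Q')^{-p'/2}\prod_{j\in D'}|G_j'(N)|\]
has integral at most $CN^{\eps p'/2}$ against every measure in $\cM_{D'}(Q')$. On $Z(Q',D')$ we have $\varphi\ge2^{-d}N^{\eps p'-db_0}$. Lemma \ref{HB} thus gives $\Phi\in c+\cA_{D'}(Q')$ with $\re\Phi>0$, with $\re\Phi\ge1$ on $Z(Q',D')$, and with $c\le CN^{db_0-\eps p'/2}$. The function $\theta=(\Phi/(1+\Phi))^{1/(2d)}$ satisfies
\[|\theta|\le1,\qquad|\arg\theta|\le\frac\pi{4d},\qquad|\theta|\ge\tfrac12\ \text{ on }Z(Q',D').\]
If $p'$ is large enough, its constant term is $O(N^{-b_0})$.

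Fix $u$ such that all the boxes $(Q^i)^u$ are nonempty; for other $u$ we have $H=0$. For each leading index $i$, let $Z_i=Z((Q^i)^u,D_i)$, and let $\theta_i$ be the corresponding function, with constant term $c_i$. In a direction $j\in D_i$, the function $\theta_i-c_i$ is $j$-analytic on $Q^i$, and the other $\theta_l$ depend only on lower levels. So $\prod_i(\theta_i-c_i)\in\cA_D(R)$, and $\int\prod_i\theta_i\,d\nu=O(N^{-b_0})$. On the other hand, $\re\prod_i\theta_i$ is nonnegative, and it is at least $2^{-d-1}$ on $\bigcap_iZ_i$. It follows that $\nu(\bigcap_iZ_i)\le CN^{-b_0}$.

Off $E$, the conditions on $\Psi_j'$ in the definition of $Z_i$ hold automatically, because $|\Psi_j'(N)|\le2|\Psi_j(u_j)|$ by (ii). Summing over $u$, we conclude that outside a set of $\sigma$-measure $CN^{-dp}$, some leading factor of $H$ has modulus at most $N^\eps\mu(Q)^{1/2}$. By \eqref{crude} and H\"older's inequality,
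\[\int|H|\,d\sigma\le C\big(1+N^\eps\Theta'^{\,p-1}\big)\mu(Q)^{p/2}.\]

\smallskip
Taking $\eta\le M^{-dp}$ and adding the three contributions, we obtain
\[\Theta^p\le C_1\Theta'^{\,2}\Theta^{p-2}+3d\,\Theta'^{\,p}+CM^{dp}\big(1+N^\eps\Theta'^{\,p-1}\big).\]
By Young's inequality, $\Theta\le C_2\Theta'+C_MN^\eps$, where $C_2\geq2$ depends only on $p$ and $d$. After at most $d(1+\log_MN)$ applications of this inequality we reach an index $r$ with a vanishing coordinate. If $M^\eps\ge C_2^d$, this gives $\|\tilde h_R\|_{L^p(\sigma)}\le CN^{2\eps}\mu(R)^{1/2}$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trunc}]
Normalize $|\mu|=1$ and put $\delta=\eps/3$. Let $A$ and an even $p$ be large in terms of $d$ and $\eps$, and take $\eta,b$ from Lemma \ref{moment} for $p$ and $\delta$.

Let $Q$ be a box with $Q_j=\{k\}$, and let $D=[d]\setminus\{j\}$. By \eqref{thin}, the zero functions form a system on $(Q,D)$, for any values of the parameters. So for every even $p'$ and all $\nu\in\cM_D(Q)$,
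\[\int|h_Q|^{p'}d\nu\le CN^{\delta p'/2}\mu(Q)^{p'/2}.\]
Put $\gamma=\eta/2$. Lemma \ref{HB} gives $\Phi\in c+\cA_D(Q)$ with
\[\re\Phi>N^{b/\gamma}\Big(\frac{|h_Q|}{N^\delta\mu(Q)^{1/2}}\Big)^{p'},\qquad c\le CN^{b/\gamma-\delta p'/2}.\]
The blocks are linear, so $|h_Q|$ does not depend on $z_{j,k}$. After averaging over this variable, the same is true of $\Phi$. The functions $\psi_{j,Q}=\Phi^\gamma$ then form an $(\eta,b)$-system on $([N]^d,[d])$ for the measure $N^{2\delta}\mu$. If $p'$ is large, their constant terms are at most $N^{-A}$.

For this system put
\[f_1=\sum_th_t\prod_{j=1}^dG_j(t_j)\in\cA.\]
By \eqref{weights}, \eqref{abel} and Lemma \ref{moment}, we have $\int|f_1|^pd\nu\le CN^{2\delta p}$ for every probability measure $\nu$ that annihilates $\cA$. Hence there is $\Phi_0\in c_0+\cA$ with $\re\Phi_0>(N^{-3\delta}|f_1|)^p$ and $c_0\le CN^{-\delta p}$. The function $f=f_1/(1+\Phi_0)$ belongs to $\cA$, and $|f|\le N^{3\delta}=N^\eps$. Since $|h_t|\le1$ and there are at most $N^{2d}$ boxes, \eqref{close} yields
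\[\|f-h\|_*\le N^dc_0^{1/2}+dN^d\big(N^{2d-A}\big)^{1/2}\le N^{-1/\eps}.\qedhere\]
\end{proof}

\section{The main estimate in four variables}

Let $F$ be as in \eqref{source}, with $F_t=0$ for $t\notin S$, and write $\#Q=|S\cap Q|$. We now modify $F$ so that \eqref{thin} holds with a measure of small mass. The first step is a stopping procedure that works in any dimension.

Put $L=(\log N)^d$, and call a box $Q$ \emph{overloaded} at a point of $\Omega$ if $|F_Q|>L\sqrt{\#Q}$ there. For fixed $x$, Khintchine's inequality, applied once in each direction, gives $\|F_Q\|_{L^r(dz)}\le(Cr)^{d/2}\sqrt{\#Q}$ for $r\geq2$. Take for $r$ a small multiple of $(\log N)^2$. It follows that, for each $x$, the set $\Omega_0$ where no box is overloaded has a complement of negligible $dz$-measure.

Write $Q\prec t$ if for each $j$ either $Q_j=\{t_j\}$ or $\max Q_j<t_j$. Define the random set
\[\Gamma=\{t\in[N]^d:\text{no box }Q\prec t\text{ is overloaded}\},\]
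and let $Y=\sum_tY_t$ with $Y_t=1_{\{t\in\Gamma\}}F_t$. If $Q\prec t$ and $t\le t'$ coordinatewise, then $Q\prec t'$. So $\Gamma$ is a down-set. The function $1_{\{t\in\Gamma\}}$ lives below $\{t\}$ and depends on none of the variables $z_{j,t_j}$. Hence $Y_t$ is a block, equal to $z_t$ times a function that does not depend on these variables.

A box with top corner $t$ is a disjoint union of at most $2^d$ boxes $Q\prec t$. A \emph{segment}, that is, a box which is thin in all directions except possibly one, meets $\Gamma$ in a box or not at all. Therefore
\begin{equation}\label{stop}
|Y_Q|\le2^dL\sqrt{\#Q}\qquad\text{if $Q\subset\Gamma$ or if $Q$ is a segment.}
\end{equation}

From now on $d=4$. A \emph{slab} is the subset of $[N]^4$ obtained by fixing one coordinate, and a \emph{plane} is obtained by fixing two. The sum of $Y$ over a rectangle in a plane may still be large if the boundary of $\Gamma$ passes through it. The next lemma repairs this for one rectangle. The factor $1/\tau$ in (iv) is the source of our gain.

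\begin{lemma}\label{cell}
Let $B=I\times I'$ be a box in a plane, with $c=\#B\ge1$, and let $1\le\tau\le N$. Put $c_k=\#(\{k\}\times I')$ and $c_m'=\#(I\times\{m\})$. There is a sum $e$ of blocks at the points of $B$ such that, for all intervals $W\subset I$ and $W'\subset I'$:
\begin{enumerate}[\upshape(i)]
\item $e$ is negligible where $B\subset\Gamma$, and $e=0$ where $B\cap\Gamma=\emptyset$;
\item $|Y_B+e|\lesssim\tau\sqrt c$;
\item $|e_{\{k\}\times W'}|\lesssim\sqrt{c_k}$ and $|e_{W\times\{m\}}|\lesssim\sqrt{c_m'}$;
\item $|e_{(k,m)}|\lesssim\sqrt{c_kc_m'}/(\tau\sqrt c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the rows $k$ and the columns $m$ of $B$ starting from $1$. All the blocks $Y_t$, $t\in B$, contain the same product of two variables $z_{j,t_j}$ from the fixed directions. We divide by this product and restore it at the end. The quotients $y_{km}$ do not depend on those two variables. Put
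\[R_k(m)=\sum_{m'\le m}y_{km'},\qquad S_k(m)=\sum_{l\le k}R_l(m),\]
and let $b_m=16L\sqrt{c_m'}$, $b=16L\sqrt c$ and $\theta=1/(2\tau b)$. Then $\sum b_m^2=b^2$, and by \eqref{stop},
\[|R_k(m)|\le16L\sqrt{c_k}\le b,\qquad|S_k(m)-S_k(m-1)|\le b_m.\]

For $\zeta\in\{\pm1,\pm i\}$ let
\[U_{k,\zeta}(m)=\exp\Big(\theta\re\big(\zeta S_k(m)\big)-L+\theta^2\sum_{m'>m}b_{m'}^2\Big).\]
Define $\Phi_k(0)=\sum_\zeta U_{k,\zeta}(0)$ and
\[\Phi_k(m)=\Phi_k(m-1)+\theta\exp(-\theta^2b_m^2)\sum_\zeta\zeta\,U_{k,\zeta}(m-1)\big(S_k(m)-S_k(m-1)\big).\]
For $|s|\le\theta b_m\le1/2$ we have $\exp s\le\exp(\theta^2b_m^2)+s$. By induction on $m$,
\begin{equation}\label{major}
\re\Phi_k(m)\ge\sum_\zeta U_{k,\zeta}(m)\ge\exp\big(\tfrac12\theta|S_k(m)|-L\big).
\end{equation}
In particular $|\Phi_k(m)-\Phi_k(m-1)|\le\theta b_m|\Phi_k(m-1)|$. The functions $\psi_k(m)=\Phi_k(m)^{1/2}$ take values in the sector $|\arg\zeta|<\pi/4$, so $|\psi_k(m)+\psi_k(m-1)|\ge|\psi_k(m-1)|$. This gives
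\begin{equation}\label{incr}
|\psi_k(m)-\psi_k(m-1)|\le\theta b_m|\psi_k(m-1)|.
\end{equation}

Let
\[G_k(m)=\Big(1+\sum_{l<k}\psi_l(m)\Big)^{-1},\qquad D_k(m)=G_k(m)-G_k(m-1),\]
and define
\begin{align*}
e_{(k,m)}&=\big(G_k(m)-1\big)R_k(m)-\big(G_k(m-1)-1\big)R_k(m-1)\\
&=D_k(m)R_k(m)+\big(G_k(m-1)-1\big)y_{km}.
\end{align*}
We check that this gives a block at $(k,m)$. It is linear in the circle variable of row $k$, since $G_k$ involves only earlier rows. As a function of the circle variable of column $m$, each $\Phi_l(m)$ is affine, has positive real part on the closed disc, and takes the value $\Phi_l(m-1)$ at the origin. So $e_{(k,m)}$ is analytic in this variable and vanishes at the origin.

If $(k,m)\in\Gamma$, then $|S_l(m')|\le b$ for $l\le k$ and $m'\le m$, by \eqref{stop}. Hence $|\Phi_l(m')|\le CN\exp(-L)$, and $G_k(m')-1$ is negligible. This proves the first part of (i), and the second part is clear. It also shows that the term $(G_k(m-1)-1)y_{km}$ is always negligible. This term vanishes unless $(k,m)\in S$, so it can be ignored in (iii) and (iv).

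Fix $m$, and put $a_k=1+\sum_{l<k}|\psi_l(m-1)|$. By \eqref{incr} and the sector condition, both $|G_k(m)|$ and $|G_k(m-1)|$ are comparable to $1/a_k$. When $k$ is replaced by $k+1$, each of $G_k(m)$ and $G_k(m-1)$ changes by at most $C(1/a_k-1/a_{k+1})$. Moreover,
\[D_k(m)=-G_k(m)G_k(m-1)\sum_{l<k}\big(\psi_l(m)-\psi_l(m-1)\big),\]
where the sum has modulus at most $\theta b_ma_k$ and changes by at most $\theta b_m(a_{k+1}-a_k)$. It follows that $|D_{k+1}(m)-D_k(m)|\le C\theta b_m(1/a_k-1/a_{k+1})$. We have shown that
\begin{equation}\label{size}
|D_k(m)|\le C\theta b_m|G_k(m)|\le C\theta b_m,
\end{equation}
\begin{equation}\label{BV}
\sum_k|G_{k+1}(m)-G_k(m)|\le C,\qquad\sum_k|D_{k+1}(m)-D_k(m)|\le C\theta b_m.
\end{equation}
As $\theta b_m=\sqrt{c_m'}/(2\tau\sqrt c)$, the bound \eqref{size} gives (iv). The first half of (iii) holds because the sum over $W'$ telescopes and $|G_k|\le1$.

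Let $k_0$ be the first row with $\theta|S_{k_0}(m)|>4L$, or the last row if there is none. For $k\le k_0$ we have $|S_k(m)|\le(4L+1)/\theta$. For $k>k_0$, the factor $G_k(m)$ is negligible by \eqref{major}. We sum by parts over the rows up to $k_0$, using \eqref{size} and \eqref{BV}, and estimate the other rows trivially. For every $k$ this gives
\[\Big|\sum_{l\le k}G_l(m)R_l(m)\Big|\lesssim\frac1\theta\lesssim\tau\sqrt c,\qquad\Big|\sum_{l\le k}D_l(m)R_l(m)\Big|\lesssim b_m\lesssim\sqrt{c_m'}.\]
For the last row and column, the first sum is $Y_B+e$, which proves (ii). The second estimate completes the proof of (iii).
\end{proof}

We now apply the lemma in all crowded planes at the same time.

\begin{proposition}\label{four}
Let $d=4$, $1\leq |S|\le n\le N$ and $K=n^{1/6}$. Suppose that no slab contains more than $K^4$ points of $S$. Then there is a sum of blocks $h$ such that $h-F$ is negligible on $\Omega_0$ and \eqref{thin} holds with $|\mu|\lesssim K^2n$.
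\end{proposition}

\begin{proof}
For a plane $P$ put $s_P=\#P\le K^4$, and call $P$ \emph{crowded} if $s_P>K^2$. Let $P$ be crowded. Partition each of its two free axes into the maximal dyadic intervals which are either single points or carry at most $K^2$ points of $S\cap P$. The parent of such an interval carries more than $K^2$ points. Hence each partition has at most $A_P\lesssim s_P/K^2$ members. The products of these intervals are the \emph{cells} of $P$.

Apply Lemma \ref{cell} with
\[\tau_P=K^2/\sqrt{s_P}\ge1\]
to every cell $B$ that meets $S$ and is not a segment. Such a cell has $c=\#B\le K^2$. Denote the result by $e^B$, and put $e^B=0$ for the other cells; by \eqref{stop}, they too satisfy (ii). Let $e^P=\sum_Be^B$, with $e^P=0$ if $P$ is not crowded, and define
\[h=Y+\sum_Pe^P,\]
where the sum is over the planes of all six families. On $\Omega_0$ we have $\Gamma=[N]^4$, so $h-F$ is negligible there.

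Fix a pair $J$ of directions. Let $\mathcal Q$ be the family of all dyadic boxes that are thin in the directions of $J$ and have prescribed side lengths in the other two. We claim that
\begin{equation}\label{claim}
\sum_{Q\in\mathcal Q}\|h_Q\|_\infty^2\lesssim K^2n.
\end{equation}
This will finish the proof. Indeed, place the mass $\|h_Q\|_\infty^2$ at one point of each doubly thin dyadic box $Q$. The total mass is $\lesssim K^2n$. Every doubly thin box is a disjoint union of $O(\log^2N)$ doubly thin dyadic boxes, so a multiple of this measure by $C\log^2N$ satisfies \eqref{thin}. Adding the uniform probability measure makes it strictly positive.

To prove \eqref{claim}, we split $h$ according to the pair $J'$ of directions that are fixed in $P$, and we put $Y$ with the terms $J'=J$. A dyadic interval on a free axis of a crowded plane is either a union of members of the partition or a proper subset of one member. We call it \emph{long} or \emph{short} accordingly. Within a cell we write $c_W=\sum_{k\in W}c_k$ and $c'_{W'}=\sum_{m\in W'}c'_m$.

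\smallskip
\emph{The case $J'=J$.} Here $Q=W\times W'$ lies in a single plane $P$, and we have to estimate $Y_Q+e_Q^P$. If $P$ is not crowded, then $|Y_Q|\le\#Q\le K\sqrt{\#Q}$. Suppose that $P$ is crowded.

If $W$ and $W'$ are long, then $Q$ is a union of cells. The cells of $Q$ contained in $\Gamma$ make up at most $A_P$ disjoint boxes. By \eqref{stop} and (i), they contribute $\lesssim\sqrt{A_P\#Q}$. Cells disjoint from $\Gamma$ contribute nothing. As $\Gamma$ is a down-set, each diagonal of the array of cells contains at most one of the remaining cells, so there are at most $2A_P$ of these. By (ii) and the Cauchy-Schwarz inequality,
\[|Y_Q+e_Q^P|\lesssim\tau_P\sqrt{A_P\#Q}\lesssim K\sqrt{\#Q}.\]

If at least one side is short, then $\#Q\le K^2$, and again $|Y_Q|\le K\sqrt{\#Q}$. If exactly one side is short, summing (iii) over that side and over the cells gives $|e_Q^P|\lesssim\#Q\le K\sqrt{\#Q}$. If both are short, then $Q$ lies in one cell, and (iii) gives
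\[|e_Q^P|\lesssim\min(c_W,c_{W'}')\le\sqrt{c_Wc_{W'}'}.\]
Over the boxes $Q$ in this cell, the squares of these bounds add up to $c^2\le K^2c$. Altogether, this case contributes $\lesssim K^2n$.

\smallskip
\emph{The case $|J\cap J'|=1$.} A box $Q\in\mathcal Q$ meets a plane $P$ of this family, if at all, in a segment. By the symmetry of (iii) and (iv) we may write it as $W\times\{m\}$. If $W$ is long, then (iii) gives
\[|e^P_{W\times\{m\}}|^2\lesssim A_P\,\#(W\times\{m\}).\]
If $W$ is short, then (iii) and (iv) give
\[|e^P_{W\times\{m\}}|^2\lesssim c_m'\min\Big(1,\frac{c_W}{\tau_P\sqrt c}\Big)^2\le\frac{c_m'c_W}{\tau_P\sqrt c}.\]
Within one cell, the last expression sums to $c^{3/2}/\tau_P\le c\sqrt{s_P}/K\le c\,s_P/K^2$. Hence
\[\sum_{Q\in\mathcal Q}\|e_Q^P\|_\infty^2\lesssim s_P^2/K^2.\]
The planes of this family that meet a given $Q$ are disjoint and lie in one slab, so their numbers $s_P$ add up to at most $K^4$. Summing over crowded planes and using the Cauchy-Schwarz inequality with the weights $s_P$, we get
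\[\sum_{Q\in\mathcal Q}\Big\|\sum_Pe_Q^P\Big\|_\infty^2\le K^4\sum_P\frac1{s_P}\sum_{Q\in\mathcal Q}\|e_Q^P\|_\infty^2\lesssim K^2n.\]

\smallskip
\emph{The case $J\cap J'=\emptyset$.} Now $Q$ meets each plane $P$ of the family in at most one point. By (iv),
\[\sum_{Q\in\mathcal Q}\|e_Q^P\|_\infty^2\lesssim\sum_B\frac{\#B}{\tau_P^2}=\frac{s_P^2}{K^4}.\]
Since $\sum_Ps_P\le n$, the same weighted inequality gives
\[\sum_{Q\in\mathcal Q}\Big\|\sum_Pe_Q^P\Big\|_\infty^2\lesssim n\sum_P\frac{s_P}{K^4}\le\frac{n^2}{K^4}=K^2n.\]
This proves \eqref{claim}.
\end{proof}

\section{End of the proof of Theorem \ref{model}}

Since $\eps$ is arbitrary, we may lose powers of $\log N$ in the bound for $\|f\|_\infty$, and fixed powers of $N$ in the bound for $\|f-F\|_*$. In particular, we may split $S$ into parts and add the resulting functions.

We shall use Proposition \ref{trunc} in the following form. Suppose that $h$ is a sum of blocks, that $h-F$ is negligible on $\Omega_0$, and that \eqref{thin} holds with $|\mu|\le N^2$. Then there is $f\in\cA$ with
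\begin{equation}\label{criterion}
\|f\|_\infty\le N^\eps|\mu|^{1/2},\qquad\|f-F\|_*\le N^{-1/\eps}.
\end{equation}
To see this, note first that $\mu$ can be made strictly positive by doubling its mass. Also, $\|h\|_\infty\le N^{d+1}$, so $\|h-F\|_*$ is negligible. Let $V$ denote convolution with $1+\re z$ in every variable $z_{j,k}$. It is a contraction for $\|\cdot\|_\infty$ and $\|\cdot\|_*$, it turns a block at $t$ into a linear block at $t$, and $2^dVF=F$. So \eqref{criterion} follows from Proposition \ref{trunc}, applied to $2^dVh$ with a smaller $\eps$.

Let $n=|S|\geq1$. We proceed by induction on $d$. If $S$ lies in a set on which $r$ coordinates are fixed, then $F$ is a product of $r$ circle variables and a sum of the form \eqref{source} in $d-r$ directions. In this sum, the $r$ corresponding variables $x_{j,k}$ are parameters. Applying the theorem in dimension $d-r$ for each value of the parameters, and multiplying by the $r$ circle variables, we obtain a function in $\cA$.

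\smallskip
\emph{The case $d=3$.} Doubly thin boxes are segments. By \eqref{stop}, we can apply \eqref{criterion} with $h=Y$ and $\mu(Q)=64L^2\#Q$. This gives the exponent $1/2=\beta_3$.

\smallskip
\emph{The case $d=4$.} As long as some slab contains more than $n^{2/3}$ of the remaining points of $S$, remove these points. If the removed sets have sizes $n_i$, the case $d=3$ handles them at a total cost
\[N^\eps\sum_in_i^{1/2}\le N^\eps n^{-1/3}\sum_in_i\le N^\eps n^{2/3}.\]
The rest of $S$ satisfies the hypothesis of Proposition \ref{four}. We can therefore apply \eqref{criterion} with $|\mu|^{1/2}\lesssim K\sqrt n=n^{2/3}$. This gives the exponent $2/3=\beta_4$.

\smallskip
\emph{The case $d\ge5$.} Put $s=n^{(d-3)/(d-1)}$. As long as more than $s$ of the remaining points agree in some two coordinates, remove these points. By the theorem in dimension $d-2$, the removed sets cost at most
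\[N^\eps\sum_in_i^{1-1/(d-3)}\le N^\eps ns^{-1/(d-3)}=N^\eps n^{\beta_d}.\]
For the rest of $S$, every doubly thin box satisfies $|F_Q|\le\#Q\le\sqrt{s\,\#Q}$. So \eqref{criterion} applies with $h=F$ and $|\mu|^{1/2}\le\sqrt{sn}=n^{\beta_d}$.

\smallskip
Theorem \ref{model} is proved, and with it Theorem \ref{main}. \qed

\begin{remark}
In four variables, the factor $K=n^{1/6}$ by which we miss the optimal bound $\sqrt n$ is lost in each of the three cases of Proposition \ref{four}, and again when the crowded slabs are added up. One would like to apply the construction a second time, to the corrections $e^P$. But the stopping procedure would then delete corrections that are needed in their own planes, and we do not know how to avoid this. The present method does not decide whether Theorem \ref{main} holds for $(d-1)/(d-2)\le p\le2$.
\end{remark}

\end{document}
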